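\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,hyperref}

\newcommand{\vz}{\mathbf{z}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of long time existence for the MMCF]
{A short proof of long time existence for the modified mean curvature flow of radial graphs in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified mean curvature flow (MMCF) moves a hypersurface of $\Hy$ with normal velocity $H-\sigma$. Allmann, Lin and Zhu proved that the MMCF of an entire locally Lipschitz radial graph exists, as a radial graph, for all time. We give a short proof of their theorem. The sum of the support function and the hyperbolic cosine of the distance to a point is a supersolution of a linear heat equation. Its minimum controls the gradient, the height, the modulus of continuity in time and the boundary values at infinity. The approximating hypersurfaces are closed, so no Dirichlet problem has to be solved. The proof applies to every real $\sigma$.
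\end{abstract}

\maketitle

\section{Introduction}

Ecker and Huisken \cite{EH89,EH91} showed that an entire locally Lipschitz graph in $\mathbb{R}^{n+1}$ can be evolved by mean curvature for all time, whatever its growth at infinity. Unterberger \cite{U03} obtained the corresponding result for radial graphs in hyperbolic space $\Hy$, and Borisenko and Miquel \cite{BM12} treated graphs in warped products.

Radial graphs in $\Hy$ of constant mean curvature $\sigma\in(-n,n)$ with a given star-shaped boundary at infinity were constructed by Guan and Spruck \cite{GS00}. They are stationary for the modified mean curvature flow (MMCF), which Lin and Xiao introduced in \cite{LX12}. That paper proves long time existence and convergence under a uniform local ball condition at infinity. Allmann, Lin and Zhu \cite{ALZ} then showed that long time existence needs no such condition.

To state their result, we use the half-space model. Let $y=\vz_{n+1}$ be the last coordinate on the unit sphere $\Sp\subset\mathbb{R}^{n+1}$, and let $\Sp_+=\{y>0\}$. A family of entire radial graphs $\Sigma_t$ is given by
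\[
\mathbf{F}(\vz,t)=e^{v(\vz,t)}\vz,\qquad \vz\in\Sp_+ .
\]
Let $\vnu$ be the outward hyperbolic unit normal and $H\vnu$ the mean curvature vector, so that $H$ is the sum of the principal curvatures. The family moves by the MMCF if
\begin{equation}\label{MMCF}
\Big(\frac{\partial\mathbf{F}}{\partial t}\Big)^{\perp}=(H-\sigma)\vnu .
\end{equation}
As in \cite{ALZ}, solutions are written in the radial parametrization, and so it is the normal part of the velocity that is prescribed. In terms of $v$, the equation is
\begin{equation}\label{PDE}
v_t=y^2\alpha^{ij}v_{ij}-ny\,\nabla y\cdot\nabla v-\sigma yw,
\end{equation}
where derivatives are taken in the round metric $\gamma$, and
\[
w=\sqrt{1+|\nabla v|^2},\qquad \alpha^{ij}=\gamma^{ij}-\frac{v^iv^j}{w^2}.
\]
We write $C^{0+1,0+1/2}$ for the maps that are Lipschitz in $\vz$ and $\frac12$-H\"older in $t$ on each compact subset of their domain.

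\begin{theorem}\label{main}
Let $\sigma\in\mathbb{R}$, and let $\Sigma_0$ be the radial graph of $e^{v_0}$, where $v_0$ is locally Lipschitz on $\Sp_+$. Then the MMCF \eqref{MMCF} has a solution
\[
\mathbf{F}=e^v\vz\in C^\infty(\Sp_+\times(0,\infty))\cap C^{0+1,0+1/2}(\Sp_+\times[0,\infty))
\]
with $v(\cdot,0)=v_0$, and $\Sigma_t$ is a complete radial graph for every $t\ge0$.

The solution keeps the boundary values of $v_0$: if $v_0(\vz)\to\phi(\zeta)$ as $\vz\to\zeta\in\partial\Sp_+$, then $v(\vz,t)\to\phi(\zeta)$ as $\vz\to\zeta$, uniformly on bounded time intervals.
\end{theorem}

\begin{remark}
For $|\sigma|<n$ this is \cite[Theorem 1.1]{ALZ}, with the boundary condition spelled out. The nonparametric equation displayed there is normalized differently. It is solved by $v(\vz,t/n)$ when $v$ solves \eqref{PDE} with $n\sigma$ in place of $\sigma$, so it is covered as well.
\end{remark}

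The proof in \cite{ALZ} starts from the solutions of Dirichlet problems on compact domains constructed in \cite{LX12}. It bounds their height by barriers, and their gradient and curvature by cut-off arguments in the manner of \cite{EH91}. A second approximation then handles Lipschitz data. The recent extension to warped products by de Oliveira, de Lira and Soares \cite{OLS26} follows the same plan, with separate height, boundary gradient, interior gradient and curvature estimates.

We make two changes to this plan. First, we alter the ambient metric near infinity and flow closed hypersurfaces, which removes the Dirichlet problem and its boundary estimates. Second, we localize by adding a function instead of multiplying by a cut-off. If $u$ is the support function, then
\[
e^{\lambda t}\big(\cosh d(x,\cdot)+c\,u\big),\qquad \lambda=n+|\sigma|+1,
\]
is a supersolution of the heat equation on $\Sigma_t$ for every $x\in\Hy$ and $c\ge0$. The resulting inequality, Proposition \ref{key}, is the only interior estimate we have to prove. Higher derivatives are left to the classical interior regularity theory for uniformly parabolic equations, which also underlies the solution of the Dirichlet problems in the earlier proofs.

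The ingredients are known. The evolution equation of $u$ appears in \cite{ALZ,OLS26}. The case $c=0$ is a form of the comparison with shrinking spheres, which goes back to Brakke \cite{B78}, and the case $c>0$ is a linear form of the local gradient estimate of \cite[Section 2]{EH91}. Long time existence for graphs over a closed base is proved for $\sigma=0$ in \cite{BM12}. Deducing continuity in time from continuity in space by barriers is classical, see \cite{G76}. Our contribution is to combine these so that one minimum argument suffices.

Section \ref{prelim} sets up the notation. Section \ref{interior} contains the interior estimate. In Section \ref{higher} we state the two facts from parabolic theory that we use and construct the closed flows. Theorem \ref{main} is proved in Section \ref{proofofmain}.

\section{Preliminaries}\label{prelim}

We identify the point $e^s\vz$ with $(\vz,s)\in\Sp\times\mathbb{R}$. Then $\Hy$ is $\Sp_+\times\mathbb{R}$ with the metric $y^{-2}(\gamma+ds^2)$, and radial graphs are the graphs $s=v(\vz)$. Let $d$ be the hyperbolic distance and $d_S$ the distance on $\Sp$. For $0<\delta<1$ let
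\[
\Omega_\delta=\{\vz\in\Sp: y(\vz)\ge\delta\}.
\]
These caps are compact and geodesically convex, and they exhaust $\Sp_+$.

\begin{lemma}\label{dist}
If $x=(\vz,s)$ and $x'=(\vz',s')$ are points of $\Hy$ with $d(x,x')\le\log L$, then
\[
L^{-1}y(\vz)\le y(\vz')\le L\,y(\vz),\qquad
d_S(\vz,\vz')+|s-s'|\le 2L\,y(\vz)\,d(x,x').
\]
\end{lemma}

\begin{proof}
The unit speed hyperbolic geodesic from $x$ to $x'$ has speed $y$ in the metric $\gamma+ds^2$. Since $|\nabla y|\le1$, we have $|(\log y)'|\le1$ along it. This gives the first claim at every point of the geodesic. Its length in $\gamma+ds^2$ is therefore at most $L\,y(\vz)\,d(x,x')$, which gives the second.
\end{proof}

More generally, for a smooth positive function $h$ on an open subset of $\Sp$, consider the metric
\[
g_h=\langle\cdot,\cdot\rangle=h^{-2}(\gamma+ds^2),
\]
with connection $D$ and Ricci tensor $\Ric$. For every $h$, the field $X=\partial_s$ is a Killing field. In the product metric $\gamma+ds^2$, the graph of $v$ has unit normal $N=(\partial_s-\nabla v)/w$ and mean curvature $\alpha^{ij}v_{ij}/w$. After the conformal change to $g_h$, its normal, mean curvature and \emph{support function} are
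\begin{equation}\label{support}
\vnu=hN,\qquad H=\frac{h\,\alpha^{ij}v_{ij}}{w}+nN(h),\qquad
u:=\langle X,\vnu\rangle=\frac{1}{hw}>0 .
\end{equation}
A family of graphs has normal velocity $\langle v_tX,\vnu\rangle=uv_t$. Hence it moves by the MMCF in the metric $g_h$ if and only if
\begin{equation}\label{PDEh}
v_t=h^2\alpha^{ij}v_{ij}-nh\,\nabla h\cdot\nabla v-\sigma hw .
\end{equation}
For $h=y$ this is \eqref{PDE}.

We write $\nabla^\Sigma$, $\Delta$ and $A$ for the gradient, the Laplacian and the second fundamental form of a hypersurface. We use the standard variation formulas (see \cite[Section 3]{HP99}, where the normal has the opposite sign): under a deformation with velocity $\psi\vnu$,
\begin{equation}\label{variation}
D_t\vnu=-\nabla^\Sigma\psi,\qquad
\frac{dH}{dt}=\Delta\psi+\big(|A|^2+\Ric(\vnu,\vnu)\big)\psi .
\end{equation}
An additional tangential velocity $Y$ adds $\langle Y,\nabla^\Sigma H\rangle$ to $dH/dt$.

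\section{Interior gradient estimates}\label{interior}

In this section $h$ is smooth and positive on all of $\Sp$, and $v$ is a smooth solution of \eqref{PDEh} on $\Sp\times[0,T]$. Its graphs $\Sigma_t$ are closed, so they can be reparametrized to move with velocity exactly $(H-\sigma)\vnu$. We write $\frac{d}{dt}$ for the time derivative in that parametrization.

\begin{lemma}\label{evolution}
The support function satisfies
\begin{equation}\label{evolu}
\Big(\frac{d}{dt}-\Delta\Big)u=\big(|A|^2+\Ric(\vnu,\vnu)\big)u .
\end{equation}
Let $x\in\Hy$ and $f=\cosh d(x,\cdot)$. On any open set where $h=y$,
\begin{equation}\label{super}
\Big(\frac{d}{dt}-\Delta\Big)u\ge-nu,\qquad
\Big(\frac{d}{dt}-\Delta\Big)f\ge-(n+|\sigma|)f .
\end{equation}
\end{lemma}

\begin{proof}
The flow of $X=u\vnu+X^\top$ consists of isometries, so it preserves mean curvature. By \eqref{variation},
\[
0=\Delta u+\big(|A|^2+\Ric(\vnu,\vnu)\big)u+\langle X,\nabla^\Sigma H\rangle .
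\]
Along the MMCF we have $D_t\vnu=-\nabla^\Sigma H$, and $\langle D_{\vnu}X,\vnu\rangle=0$ because $X$ is Killing. Thus $du/dt=-\langle X,\nabla^\Sigma H\rangle$, and \eqref{evolu} follows. Where $h=y$ we have $\Ric(\vnu,\vnu)=-n$, which gives the first inequality in \eqref{super}.

In the hyperboloid model, $f$ is the restriction of a linear function. So it is smooth on $\Hy$, with $D^2f=f\langle\cdot,\cdot\rangle$ and $|Df|=\sinh d(x,\cdot)\le f$. Therefore
\[
\Delta f=nf+H\,\vnu(f),\qquad \frac{df}{dt}=(H-\sigma)\,\vnu(f),
\]
and subtracting gives the second inequality.
\end{proof}

From now on we set
\begin{equation}\label{constants}
\lambda=n+|\sigma|+1,\qquad L=4e^{\lambda T}.
\end{equation}
The next proposition says that each point of $\Sigma_t$ is close to a point of any earlier hypersurface, and that this point can be chosen so that $u$ is not much larger there.

\begin{proposition}\label{key}
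Suppose that $h=y$ on $\Omega_\varepsilon$. Let $0\le t'\le t\le T$, and let $x=(\vz,v(\vz,t))$ with $y(\vz)>L\varepsilon$. For each $c\in\{0,1\}$ there is a point $x'=(\vz',v(\vz',t'))\in\Hy$ such that $d(x,x')\le\log L$ and
\begin{equation}\label{keyineq}
\cosh d(x,x')+c\,\frac{u(\vz',t')}{u(\vz,t)}\le(1+c)\,e^{\lambda(t-t')}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be the closed hyperbolic ball of radius $\log L$ about $x$. By Lemma \ref{dist} we have $y>\varepsilon$ on $B$, so $h=y$ near $B$. On the compact set $\{(p,\tau): t'\le\tau\le t,\ p\in\Sigma_\tau\cap B\}$ consider
\[
P=e^{\lambda(\tau-t')}\Big(\cosh d(x,\cdot)+\frac{c}{u(\vz,t)}\,u\Big).
\]
Here $c/u(\vz,t)$ is a nonnegative constant, so \eqref{super} gives $(\frac{d}{d\tau}-\Delta)P\ge P>0$.

Let $(x',\tau)$ be a minimum point of $P$. Then
\[
P(x',\tau)\le P(x,t)=(1+c)\,e^{\lambda(t-t')}\le L/2<\cosh(\log L),
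\]
so $x'$ lies in the interior of $B$. If $\tau>t'$, then $dP/d\tau\le0$ and $\Delta P\ge0$ at $(x',\tau)$, a contradiction. Hence $\tau=t'$, and $P(x',t')\le P(x,t)$ is \eqref{keyineq}.
\end{proof}

In terms of $v$, the two values of $c$ give the following estimates. Their constants depend neither on the height of the graph nor on $h$ outside $\Omega_\varepsilon$.

\begin{theorem}\label{intest}
Suppose that $h=y$ on $\Omega_\varepsilon$. Let $0\le t'\le t\le T$ and $y(\vz)>L\varepsilon$. Then
\begin{equation}\label{grad}
w(\vz,t)\le L^2\max_{\Omega_{y(\vz)/L}}w(\cdot,0).
\end{equation}
Moreover, there is $\vz'\in\Omega_{y(\vz)/L}$ such that
\begin{equation}\label{move}
d_S(\vz,\vz')+|v(\vz,t)-v(\vz',t')|\le C\,y(\vz)\sqrt{t-t'},\qquad C=\sqrt{2\lambda L^3}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} with $c=1$ and $t'=0$. Since $u=1/(yw)$ at both points, \eqref{keyineq} gives
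\[
y(\vz)\,w(\vz,t)\le L\,y(\vz')\,w(\vz',0).
\]
By Lemma \ref{dist} we have $y(\vz)/L\le y(\vz')\le L\,y(\vz)$, and \eqref{grad} follows.

With $c=0$, the proposition gives a point $x'\in\Sigma_{t'}$ such that
\[
\tfrac12d(x,x')^2\le\cosh d(x,x')-1\le e^{\lambda(t-t')}-1\le\tfrac14\lambda L\,(t-t').
\]
Now \eqref{move} follows from Lemma \ref{dist}.
\end{proof}

\section{Higher order derivatives and the closed flows}\label{higher}

We use two classical facts about an equation
\[
v_t=a^{ij}(\vz,\nabla v)\,v_{ij}+b(\vz,\nabla v)
\]
on an open set $U\subset\Sp$, with smooth coefficients and $(a^{ij})$ positive definite. Equation \eqref{PDEh} has this form.

\begin{itemize}
\item[(A)] \emph{Short time existence} \cite{MM12}. If $U=\Sp$, then for each smooth initial function there is a unique smooth solution on $\Sp\times[0,\tau]$ for some $\tau>0$.

\item[(B)] \emph{Interior regularity} \cite{LSU68}. Let $v$ be a smooth solution on $U\times[0,T]$ with $|v|+|\nabla v|\le M$. Let $K\subset U$ be compact and $0<\tau<T$. Then each space-time derivative of $v$ is bounded on $K\times[\tau,T]$ by a constant depending only on its order, on $M$, $K$, $U$, $\tau$, and on the coefficients.
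\end{itemize}

In (B), the assumed gradient bound makes the equation uniformly parabolic over compact subsets of $U$. The statement is then the interior H\"older estimate for $\nabla v$ \cite[Chapter VI, \S1]{LSU68} (see also \cite[Chapter XII]{L96}), followed by the linear interior Schauder estimates \cite[Chapter IV, \S10]{LSU68} for the equation and its derivatives.

\begin{proposition}\label{closed}
Let $h$ be smooth and positive on $\Sp$. For each smooth initial function, \eqref{PDEh} has a smooth solution on $\Sp\times[0,\infty)$.
\end{proposition}

\begin{proof}
By (A) there is a solution on a maximal interval $[0,T_*)$. Suppose that $T_*<\infty$. By \eqref{PDEh}, $v_t\le|\sigma|\max h$ at a spatial maximum of $v$, and $v_t\ge-|\sigma|\max h$ at a spatial minimum. So $v$ is bounded.

Since $\Sp$ is compact and $g_h$ does not depend on $s$, we have $\Ric\ge-\kappa g_h$ for some constant $\kappa$. By \eqref{evolu} and the maximum principle, $u\ge e^{-\kappa t}\min u(\cdot,0)$. So $w=1/(hu)$ is bounded too.

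By (B), all derivatives of $v$ are bounded on $\Sp\times[T_*/2,T_*)$. Thus $v$ extends smoothly to $t=T_*$, and by (A) beyond it. This contradicts maximality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofofmain}

\begin{proof}
\emph{Step 1: approximation.} For $k\ge2$ choose a smooth function $\chi_k:\Sp\to[0,1]$ with compact support in $\Sp_+$ and $\chi_k=1$ on $\Omega_{1/k}$. Then
\[
h_k=\chi_k\,y+1-\chi_k
\]
is smooth and positive on $\Sp$, and equals $y$ on $\Omega_{1/k}$.

Extend $\chi_kv_0$ by zero to $\Sp$, and mollify it by averaging, with a smooth weight, over the rotations that move points by at most $1/k$. Call the result $v_0^k\in C^\infty(\Sp)$. If $\ell_\delta$ is the Lipschitz constant of $v_0$ on $\Omega_{\delta/2}$, then
\begin{equation}\label{data}
|v_0^k-v_0|\le\ell_\delta/k\quad\text{and}\quad|\nabla v_0^k|\le\ell_\delta
\qquad\text{on }\Omega_\delta,\ \text{for }k\ge2/\delta .
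\end{equation}
By Proposition \ref{closed}, equation \eqref{PDEh} with $h=h_k$ has a smooth solution $v^k$ on $\Sp\times[0,\infty)$ with initial value $v_0^k$.

\smallskip
\emph{Step 2: convergence.} Fix $T>0$ and $\delta\in(0,1)$. Let $L$ be as in \eqref{constants}, and let $k\ge2L^2/\delta$. Then Theorem \ref{intest} applies to $v^k$, with $\varepsilon=1/k$, at every point of $\Omega_{\delta/L}$. By \eqref{grad} and \eqref{data},
\begin{equation}\label{lip}
|\nabla v^k|\le M:=L^2\big(1+\ell_{\delta/L^2}\big)\qquad\text{on }\Omega_{\delta/L}\times[0,T].
\end{equation}
Let $\vz\in\Omega_\delta$ and $0\le t'\le t\le T$. Both $\vz$ and the point $\vz'$ in \eqref{move} lie in the convex cap $\Omega_{\delta/L}$. Since $M\ge1$ and $y\le1$, we obtain
\begin{equation}\label{holder}
\begin{aligned}
|v^k(\vz,t)-v^k(\vz,t')|&\le|v^k(\vz,t)-v^k(\vz',t')|+M\,d_S(\vz,\vz')\\
&\le CM\sqrt{t-t'} .
\end{aligned}
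\end{equation}
Taking $t'=0$ and using \eqref{data}, we see that $v^k$ is also bounded on $\Omega_\delta\times[0,T]$, uniformly in $k$.

As $T$ and $\delta$ are arbitrary, the Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly on $\Sp_+\times[0,\infty)$. Its limit $v$ satisfies $v(\cdot,0)=v_0$, and belongs to $C^{0+1,0+1/2}(\Sp_+\times[0,\infty))$ by \eqref{lip} and \eqref{holder}. For large $k$, all the $v^k$ solve the same equation \eqref{PDE} over the interior of $\Omega_\delta$. By (B), the convergence is therefore smooth on compact subsets of $\Sp_+\times(0,\infty)$, and $v$ is a smooth solution of \eqref{PDE} there.

Thus $\mathbf{F}=e^v\vz$ solves \eqref{MMCF} and has the stated regularity. Each $\Sigma_t$ is complete, because its induced metric $y^{-2}(\gamma+dv^2)$ dominates the complete hyperbolic metric $y^{-2}\gamma$ on $\Sp_+$.

\smallskip
\emph{Step 3: boundary values.} Fix $\vz\in\Sp_+$ and $t\in[0,T]$. For large $k$, apply \eqref{move} to $v^k$ with $t'=0$. The resulting points lie in the compact set $\Omega_{y(\vz)/L}$. Passing to the limit along a further subsequence, we find $\vz'\in\Sp_+$ with
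\[
d_S(\vz,\vz')+|v(\vz,t)-v_0(\vz')|\le C\sqrt{T}\,y(\vz),
\]
where $C$ depends only on $n$, $\sigma$ and $T$. Now let $\vz\to\zeta\in\partial\Sp_+$. Then $y(\vz)\to0$, so $\vz'\to\zeta$ and $v(\vz,t)-v_0(\vz')\to0$, uniformly in $t\in[0,T]$. If $v_0$ has the limit $\phi(\zeta)$ at $\zeta$, it follows that $v(\vz,t)\to\phi(\zeta)$ uniformly in $t\in[0,T]$.
\end{proof}

\begin{remark}
If $v_0$ is Lipschitz on all of $\Sp_+$, then $M$ in \eqref{lip} and \eqref{holder} is bounded independently of $\delta$. In that case $v\in C^{0+1,0+1/2}(\overline{\Sp_+}\times[0,\infty))$, with no ball condition on the initial hypersurface.
\end{remark}

\end{document}
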